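\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}{Question}

\begin{document}

\title{Two sharp thresholds for truncated Toeplitz models}
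\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia, Lutz, and Timotin showed that nilpotents of order two are unitarily equivalent to analytic truncated Toeplitz operators. We find the exact range of this phenomenon. First, every operator annihilated by a quadratic polynomial is unitarily equivalent to a direct sum of at most two analytic truncated Toeplitz operators, and we determine when one suffices. For each polynomial of higher degree there is a complex symmetric counterexample, even if arbitrary direct sums and symbols are allowed. Second, all complex symmetric $n\times n$ matrices are unitarily equivalent to direct sums of truncated Toeplitz operators if and only if $n\le5$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, Hilbert spaces are separable and operators are bounded. An operator $T$ is \emph{quadratic} if $(T-a)(T-b)=0$ for some $a,b\in\C$. A number $\lambda$ is a \emph{reducing eigenvalue} of $T$ if $Tx=\lambda x$ and $T^*x=\overline\lambda x$ for some $x\ne0$. We write TTO for truncated Toeplitz operator and UETTO for ``unitarily equivalent to a TTO.'' Garcia, Lutz, and Timotin \cite{GLT} proved that $T$ is unitarily equivalent to an analytic TTO whenever $T^2=0$. This supported the suggestion that every complex symmetric operator might be a direct sum of TTOs \cite{CGRW,GPR,GR}. We determine how far the suggestion is correct, in terms of degree and in terms of dimension.

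Our first result extends the theorem of \cite{GLT} to all quadratic operators (Theorem~\ref{th:quad}). Such an operator is unitarily equivalent to an analytic TTO exactly when it has at most one reducing eigenvalue, and two analytic summands are always enough. As a consequence, a $3\times3$ idempotent gives a negative answer to Question~2 of \cite{GLT}, which asks whether $T\oplus0$ is UETTO whenever $T$ is. Degree two is the limit: every polynomial of higher degree annihilates a complex symmetric $6\times6$ matrix which is not even a direct summand of a direct sum of TTOs (Theorem~\ref{th:degree}). The reason is that finite-dimensional direct summands of TTOs are themselves UETTO (Theorem~\ref{th:summand}).

Our second result concerns matrices. Garcia, Poore, and Ross \cite{GPR} proved that complex symmetric $n\times n$ matrices are direct sums of TTOs for $n\le3$. O'Loughlin \cite{OL} recently showed, by a dimension count, that this fails for $n\ge10$. We settle the remaining cases: the assertion holds if and only if $n\le5$ (Theorem~\ref{th:dim}).

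A few problems that remain are collected in the last section.

\section{Truncated Toeplitz operators}

For a nonconstant inner function $u$, let $P_u$ be the projection of $L^2$ onto $\K_u=H^2\ominus uH^2$. Following Sarason \cite{Sar07}, a \emph{TTO} is a bounded operator on $\K_u$ given on bounded functions by $f\mapsto P_u(\varphi f)$, where $\varphi\in L^2$. It is \emph{analytic} if $\varphi\in H^\infty$. The TTO with symbol $z$ is denoted by $S_u$. An operator $T$ is \emph{complex symmetric} if $T=CT^*C$ for some conjugation $C$, or equivalently if it has a symmetric matrix in some orthonormal basis. Each TTO has this property, with $Cf=u\overline{zf}$. We put $(x\otimes y)v=\ip{v}{y}x$ and $[S,T]=ST-TS$, and we use the following known facts.

\begin{enumerate}
\item[(F1)] An operator $A$ on $\K_u$ is a TTO if and only if $\ip{Azf}{zg}=\ip{Af}{g}$ whenever $f,g,zf,zg\in\K_u$ \cite[Thm.~8.1]{Sar07}. For $f\in\K_u$, the conditions $zf\in\K_u$, $\norm{S_uf}=\norm f$, and $(Cf)(0)=0$ are equivalent.
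\item[(F2)] The commutant of $S_u$ consists of the analytic TTOs \cite{Sar67}.
\item[(F3)] A completely nonunitary contraction with both defect indices equal to one, whose spectrum meets the unit circle in a null set, is unitarily equivalent to some $S_u$ \cite[Prop.~II.6.7 and Ch.~VI]{SNF}.
\item[(F4)] If $A$ and $A^2$ are TTOs on $\K_u$, then $A$ or $A^*$ commutes with a generalized shift $S_u^\alpha$, where $|\alpha|\le1$ \cite{Sed}. This shift is a cyclic unitary if $|\alpha|=1$ and is unitarily equivalent to some $S_v$ otherwise \cite{Sar07}. Thus either $A$ is normal, or one of $A,A^*$ is unitarily equivalent to an analytic TTO.
\end{enumerate}

We often use the following observation. If $\Im D=\pm k\otimes k$ and $Dx=\lambda x$ with $\lambda$ real, then $x\perp k$ and $D^*x=\lambda x$.

\begin{Lemma}\label{le:model}
Let $D=H+ik\otimes k$, where $H$ is selfadjoint with countable spectrum. If $D$ has no real eigenvalue, then $X=(D-i)(D+i)^{-1}$ is unitarily equivalent to some $S_u$. In particular, every operator commuting with $D$ is unitarily equivalent to an analytic TTO.
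\end{Lemma}

\begin{proof}
Since $H$ has an eigenvalue, $k\ne0$. The identity
\begin{equation}\label{eq:defect}
\norm{(D+i)x}^2-\norm{(D-i)x}^2=4|\ip xk|^2
\end{equation}
and its analogue for $D^*$ show that $X$ is a contraction with defect indices one. For real $\lambda\notin\sigma(H)$, the operator $D-\lambda$ is injective and Fredholm of index zero, hence invertible. So $\sigma(X)$ meets the circle in a countable set. A unitary part of $X$ would therefore have an eigenvector, giving a real eigenvalue of $D$. Now apply (F3) and (F2).
\end{proof}

The next criterion is a coordinate-free relative of the matrix description of TTOs in \cite{CRW}.

\begin{Lemma}\label{le:crit}
Let $T$ act on a finite-dimensional space. Suppose that $H$ is selfadjoint, that no eigenvector of $H$ is orthogonal to $k$ (that is, $k$ is cyclic for $H$), and that
\begin{equation}\label{eq:crit}
\ip{[T,H]x}{y}=0\qquad\text{for all }x,y\perp k.
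\end{equation}
Then $T$ is UETTO.
\end{Lemma}

\begin{proof}
Lemma~\ref{le:model} applies to $D=H+ik\otimes k$. By \eqref{eq:defect}, the vectors whose norm $X$ preserves are the $f=(H+i)x$ with $x\perp k$, and for these $Xf=(H-i)x$. If $g=(H+i)y$ is another such vector, then
\[
\ip{Tf}{g}-\ip{TXf}{Xg}=-2i\ip{[T,H]x}{y}=0.
\]
The result follows from (F1).
\end{proof}

\section{Quadratic operators}

The proof in \cite{GLT} rests on Treil's description of the moduli of Hankel operators. To treat idempotents, we instead construct a commuting dissipative operator directly. The use of a Lyapunov equation for this purpose is modeled on the work of Megretskii, Peller, and Treil \cite{MPT}.

\begin{Lemma}\label{le:idem}
If $B:\h_1\to\h_2$ has dense range and $\h_1\neq0$, then
$T=\left[\begin{smallmatrix}I&0\\B&0\end{smallmatrix}\right]$
is unitarily equivalent to an analytic TTO.
\end{Lemma}

\begin{proof}
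Put $R=(I+B^*B)^{1/2}$ and $\Theta=B(I+R)^{-1}$, so that $B=\Theta(R+I)$ and $\Theta^*B=R-I$. By the Spectral Theorem we may take $\h_1=L^2(\Omega,\mu)$, where $\Omega$ is a disjoint union of copies $\Omega_1,\Omega_2,\dots$ of $\sigma(R)$, the measure $\mu$ is finite, and $R$ is multiplication by the coordinate $r$. Let $p$ be the constant function $1$, let $q=\Theta p$, and define
\[
(Qx)(s)=\int_\Omega\frac{2r(t)}{r(s)+r(t)}\,x(t)\,d\mu(t).
\]
Then $Q$ is Hilbert--Schmidt, $Q+Q^*=2p\otimes p$, and $RQ=Q^*R$.

Let $Y$ be multiplication by $1/j$ on $\Omega_j$. It commutes with $|B|$. If $B=V|B|$ is the polar decomposition, then $Y'=VYV^*$ is selfadjoint, has countable spectrum, and satisfies $Y'B=BY$. Set
\[
D_1=Y+iQ,\qquad D_2=Y'+i\Theta Q^*\Theta^*,\qquad
D=\begin{bmatrix}D_1&0\\2iq\otimes p&D_2\end{bmatrix}.
\]
We have
\begin{equation}\label{eq:inter}
BD_1-D_2B=i\Theta\big((R+I)Q-Q^*(R-I)\big)=2iq\otimes p,
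\end{equation}
which says that $TD=DT$. Moreover, $\Im D=k\otimes k$ with $k=p\oplus q$. The operator $\Re D$ is a compact perturbation of $Y\oplus Y'$, so its spectrum is countable by Weyl's theorem. In view of Lemma~\ref{le:model}, it remains to show that neither $D_1$ nor $D_2$ has a real eigenvalue $\lambda$.

Let $x\in\mathcal M=\ker(D_1-\lambda)$ and put $\widetilde D=Y+iQ^*$. Both $D_1$ and $\widetilde D$ have imaginary part $p\otimes p$, and
\[
RD_1=\widetilde DR,\qquad D_1^*R=R\widetilde D^*.
\]
Hence $Rx\in\ker(\widetilde D-\lambda)=\ker(\widetilde D^*-\lambda)$, and so $R^2x\in\ker(D_1^*-\lambda)=\mathcal M$. Thus $\mathcal M$ reduces $R$. Since $\mathcal M\perp p$, we get $x\perp f(R)p$ for every continuous $f$. This gives $Qx=0$, so $Yx=\lambda x$ and $x$ is supported in a single $\Omega_j$. The functions $f(r)$ are dense in $L^2(\Omega_j,\mu)$, and therefore $x=0$.

If $D_2y=\lambda y$, then $y\perp q$ and $D_2^*y=\lambda y$. The adjoint of \eqref{eq:inter} gives $D_1^*B^*y=\lambda B^*y$. By the previous paragraph $B^*y=0$, whence $y=0$.
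\end{proof}

The obstruction in the other direction is a variant of Coburn's lemma.

\begin{Lemma}\label{le:coburn}
An analytic TTO has at most one reducing eigenvalue.
\end{Lemma}

\begin{proof}
Suppose that $f,g$ are reducing eigenvectors of an analytic TTO $A$ for eigenvalues $a\ne b$. The spaces $\ker(A-a)^*$ and $\ker(A-b)^*$ are invariant under the backward shift, so they are model spaces $\K_v$ and $\K_w$. We have $f\in\K_v$, $f\perp\K_w$, $g\in\K_w$, and $g\perp\K_v$. Thus
\[
f=wf_1=v\overline{zf_2},\qquad g=vg_1=w\overline{zg_2}
\]
with $f_i,g_i\in H^2$. Multiplying, we find that the $H^1$ function $f_1g_1$ equals $\overline{z^2f_2g_2}$. It must vanish, which is a contradiction.
\end{proof}

\begin{Theorem}\label{th:quad}
Let $T$ be a quadratic operator.
\begin{enumerate}
\item[(a)] $T$ is unitarily equivalent to an analytic TTO if and only if it has at most one reducing eigenvalue.
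\item[(b)] $T$ is UETTO if and only if it is normal or has at most one reducing eigenvalue.
\item[(c)] $T$ is unitarily equivalent to a direct sum of at most two analytic TTOs.
\end{enumerate}
\end{Theorem}

\begin{proof}
After replacing $T$ by $\alpha T+\beta$, we have $T^2=0$ or $T^2=T$. In the first case only $0$ can be an eigenvalue, and everything follows from \cite{GLT}. In the second,
\[
T=\begin{bmatrix}I&0\\B&0\end{bmatrix}\quad\text{on }(\ker T)^\perp\oplus\ker T,
\]
and $\ker B^*=\ker T\cap\ker T^*$. If $0$ is not a reducing eigenvalue, then Lemma~\ref{le:idem} applies to $T$. If $1$ is not, then it applies to $I-T$. Together with Lemma~\ref{le:coburn}, this proves (a). Splitting off the zero operator on $\ker T\cap\ker T^*$ gives (c).

Normal operators are UETTO \cite[Sect.~5]{CGRW}. Conversely, the square of a quadratic TTO is a TTO. If it is not normal, then it has at most one reducing eigenvalue by (F4) and Lemma~\ref{le:coburn}. This proves (b).
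\end{proof}

\begin{Example}\label{ex:zero}
The idempotent
\[
T=\begin{bmatrix}1&0&0\\1&0&0\\0&0&1\end{bmatrix}
\]
has $1$ as its only reducing eigenvalue, so it is unitarily equivalent to an analytic TTO. However, $T\oplus0$ is not UETTO, whatever the nonzero space on which $0$ acts. This answers \cite[Question~2]{GLT}. Cases in which adjoining a zero summand does preserve the property can be found in \cite{STZ}.
\end{Example}

\section{Direct summands and operators of higher degree}

Let $E\ne0$ be a finite-dimensional subspace of $\K_u$. For $|\lambda|<1$, put
\[
G_\lambda=(I+\lambda S_u^*)(I-\lambda S_u^*)^{-1},\qquad M(\lambda)=P_EG_\lambda|_E .
\]
Then, with $m$ denoting normalized Lebesgue measure on the circle,
\[
\ip{M(\lambda)f}{g}=\int\frac{z+\lambda}{z-\lambda}\,f\overline g\,dm\qquad(f,g\in E).
\]
In particular, $\ip{\Re M(\lambda)f}{f}$ is the Poisson integral of $|f|^2$, so $\Re M(\lambda)$ is positive definite. At almost every point $\zeta$ of the circle, $M$ has a radial limit of the form
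\[
M(\zeta)=k_\zeta\otimes k_\zeta+iH_\zeta,
\]
where $H_\zeta$ is selfadjoint and $k_\zeta\in E$ satisfies $\ip f{k_\zeta}=f(\zeta)$ for $f\in E$.

\begin{Lemma}\label{le:cyclic}
For almost every $\zeta$, the vector $k_\zeta$ is cyclic for $H_\zeta$.
\end{Lemma}

\begin{proof}
Fix an orthonormal basis $f_1,\dots,f_n$ of $E$ and let $F$ be the row $(f_1,\dots,f_n)$. The entries of $F$ and $M$ lie in the field $\mathcal F$ of quotients of $H^\infty$ functions. Let $\Delta$ be the determinant of the matrix with rows $F,FM,\dots,FM^{n-1}$. An eigenvector of $H_\zeta$ orthogonal to $k_\zeta$ is an eigenvector of $M(\zeta)$ annihilated by $F(\zeta)$, so its existence forces $\Delta(\zeta)=0$. A nonzero element of $\mathcal F$ is nonzero almost everywhere on the circle. It therefore suffices to prove that $\Delta\not\equiv0$.

Suppose otherwise. The common kernel of the rows $FM^j$ in $\mathcal F^n$ is then nonzero, and it is $M$-invariant by the Cayley--Hamilton theorem. Let the columns of $W$ form a basis for it. Then $FW=0$ and $MW=WL$ for a square matrix $L$ over $\mathcal F$. Put $h=\tr L$. Off a discrete set, $h(\lambda)$ is the trace of $M(\lambda)$ on the invariant subspace $\ran W(\lambda)$, so
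\[
0<\Re h(\lambda)\le\tr\Re M(\lambda).
\]
It follows that $h$ has no poles. The right side is the Poisson integral of $\sum|f_j|^2\in L^1$, so $\Re h$ is the Poisson integral of its own boundary values. But for almost every $\zeta$, the number $h(\zeta)$ is the trace of $M(\zeta)$ on $\ran W(\zeta)$, where $\Re M(\zeta)=F(\zeta)^*F(\zeta)$ vanishes. Hence $\Re h\equiv0$, a contradiction.
\end{proof}

\begin{Theorem}\label{th:summand}
The restriction of a TTO to a nonzero finite-dimensional reducing subspace is UETTO. In particular, it is complex symmetric.
\end{Theorem}

\begin{proof}
Let $A$ be a TTO on $\K_u$. We claim that for $f,g\in\K_u$,
\begin{equation}\label{eq:comm}
\ip{[A,G_\lambda]f}{g}=0\qquad\text{whenever }f(\lambda)=0=(Cg)(\lambda).
\end{equation}
Indeed, put $f_1=(I-\lambda S_u^*)^{-1}f$ and $g_1=(I-\overline\lambda S_u)^{-1}g$. Then $f_1(0)=f(\lambda)=0$ and $(Cg_1)(0)=(Cg)(\lambda)=0$. So $f_1/z$ and $zg_1$ belong to $\K_u$, and (F1) gives
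\[
\ip{[A,G_\lambda]f}{g}=2\lambda\ip{[A,S_u^*]f_1}{g_1}
=2\lambda\big(\ip{A(f_1/z)}{g_1}-\ip{Af_1}{zg_1}\big)=0.
\]

Now let $E$ reduce $A$ and put $T=A|_E$, so that $[T,M(\lambda)]=P_E[A,G_\lambda]|_E$. Choose $\zeta$ as in Lemma~\ref{le:cyclic} so that, in addition, $|u(\zeta)|=1$ and $Cg$ has radial limit $u(\zeta)\overline{\zeta g(\zeta)}$ for every $g\in E$. Since $k_\zeta\ne0$, any $f,g\in E$ orthogonal to $k_\zeta$ are limits, as $r\to1$, of vectors $f_r,g_r\in E$ with $f_r(r\zeta)=0=(Cg_r)(r\zeta)$. By \eqref{eq:comm}, $\ip{[T,M(\zeta)]f}{g}=0$. The term $k_\zeta\otimes k_\zeta$ contributes nothing to this expression. Hence \eqref{eq:crit} holds for $H_\zeta$ and $k_\zeta$, and Lemma~\ref{le:crit} applies.
\end{proof}

We combine this with the test matrix and norm identity used in \cite[Sect.~3]{GLT}. Complex symmetric matrices of the form $M\oplus M^t$ were studied by Garcia and Tener \cite{GT}.

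\begin{Theorem}\label{th:degree}
Let $p$ be a nonconstant polynomial.
\begin{enumerate}
\item[(a)] If $\deg p\ge3$, there is a complex symmetric $6\times6$ matrix $T$ with $p(T)=0$ such that no operator of the form $T\oplus T'$ is unitarily equivalent to a direct sum of TTOs. (The summand $T'$ may be absent.)
\item[(b)] All complex symmetric operators annihilated by $p$ are unitarily equivalent to direct sums of TTOs if and only if $\deg p\le2$.
\item[(c)] They are all UETTO if and only if $p$ is a multiple of $z-a$ or $(z-a)^2$ for some $a$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $(z-a)(z-b)(z-c)$ divide $p$, and put
\[
M=\begin{bmatrix}a&0&0\\s&b&0\\0&2s&c\end{bmatrix},\qquad T=M\oplus M^t .
\]
Then $p(T)=0$, and $T$ is complex symmetric with respect to $(x,y)\mapsto(\overline y,\overline x)$. If $M$ were complex symmetric, we would have $\norm{M^*M^2}=\norm{MM^{*2}}$. As $s\to+\infty$, these norms are asymptotic to $4s^3$ and $2s^3$. Fix $s$ so large that they differ. (When $a=b=c=0$, take $s=1$.) Then $M$ is not complex symmetric. It is irreducible, since matrices of size at most two are complex symmetric.

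Suppose that $T\oplus T'$ is unitarily equivalent to a direct sum of TTOs $A_j$. For some $j$ there is then a nonzero operator $V$ with $VM=A_jV$ and $VM^*=A_j^*V$. Since $M$ is irreducible, $V^*V$ is scalar. So $M$ is unitarily equivalent to a direct summand of $A_j$, contrary to Theorem~\ref{th:summand}. This proves (a).

Parts (b) and (c) follow from (a), Theorem~\ref{th:quad}, and Example~\ref{ex:zero}. Note that quadratic operators are complex symmetric by Theorem~\ref{th:quad}(c).
\end{proof}

The failure at order three is not caused by reducibility alone.

\begin{Example}
There is an irreducible complex symmetric operator on an infinite-dimensional space which is nilpotent of order three and is not UETTO. To see this, consider
\[
N(Z)=\begin{bmatrix}0&0&0\\I&0&0\\Z&I&0\end{bmatrix}.
\]
If $Z=Z^t$, then $N(Z)$ is complex symmetric: reverse the three blocks and conjugate. A unitary intertwining $N(Z)$ and $N(Z')$ respects their kernels and those of their squares. It therefore has the form $U\oplus U\oplus U$ with $UZ=Z'U$.

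On $\ell^2$, take $Z=\diag(1,\frac12,\frac13,\dots)+iW$. Here $W$ has a symmetric leading $d\times d$ block $W_0$ with positive entries, $W_{j,j+1}=W_{j+1,j}=1$ for $j\ge d$, and zeros elsewhere. Then $Z$, and hence $N(Z)$, is irreducible. Let $E$ be spanned by the first $d$ coordinates in each of the three copies of $\ell^2$. The compression $T$ of $N(Z)$ to $E$ determines $W_0$ through its unitary equivalence class, and the two off-diagonal blocks of $N(Z)$ relative to $E\oplus E^\perp$ have rank one.

Suppose that $N(Z)$ is realized as a TTO $A$. By \eqref{eq:comm}, $\rank[A,G_\lambda]\le2$. Hence $\rank[T,M(\lambda)]\le4$ and $\rank[T,H_\zeta]\le6$. By Lemma~\ref{le:cyclic}, we may take $H_\zeta$ to have simple spectrum. In an eigenbasis of $H_\zeta$, the matrix of $T$ is determined by its diagonal, the eigenvalues of $H_\zeta$, and the commutator. It thus lies in a fixed semialgebraic set of dimension at most $6d+3d+72d=81d$. Since $W_0$ has $d(d+1)/2$ parameters, some $W_0$ is excluded once $d\ge162$. A count of this kind underlies \cite{OL}.
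\end{Example}

\section{Matrices of size at most five}

Until the final theorem of this section, $A$ and $B$ are real symmetric $n\times n$ matrices, $2\le n\le5$, and $T=A+iB$ is irreducible on $\C^n$. We work in $\R^n$. The dimension of a family of objects means its semialgebraic dimension \cite{BCR}. Put
\[
\N=\spn_\R\{I,A,B\},\qquad A_\theta=A\cos\theta+B\sin\theta,
\]
and call the elements of the three-dimensional space $\N$ its \emph{members}. For a subspace $E$, write $\N E=E+AE+BE$. Irreducibility has three consequences.

\begin{enumerate}
\item[(I1)] If $E,E'\ne0$ and $\N E\perp E'$, then $\dim E+\dim E'\le n-1$, since otherwise $\N E=E$. The same holds in $\C^n$, with the inner product of $\R^n$ extended bilinearly.
\item[(I2)] Two independent members have no common null vector, since such a vector would be an eigenvector of both $A$ and $B$.
\item[(I3)] The polynomial $\det(xI+yA+zB)$ has no repeated factor. This is Shapiro's theorem that Kippenhahn's conjecture holds for $n\le5$ \cite{Sha}. Hence $A_\theta$ has simple spectrum for all but finitely many $\theta\in[0,2\pi)$. In particular, only finitely many nonzero members, up to scalars, have nullity greater than one.
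\end{enumerate}

The condition \eqref{eq:crit} for a real $H$ and $k$ depends only on $\N$. When verifying it, we may replace $A,B$ by any two members which span $\N$ together with $I$.

\begin{Lemma}\label{le:low}
If $\rank[A,B]\le2$, or if some nonzero singular member has rank at most two, then $T$ is UETTO.
\end{Lemma}

\begin{proof}
Suppose that $[A,B]=x\otimes y-y\otimes x$. We may assume that $A$ has simple spectrum. An eigenvector of $A$ orthogonal to $x$ and $y$ would be annihilated by $[A,B]$, and so would be an eigenvector of $B$. Therefore a generic $k\in\spn\{x,y\}$ is cyclic for $A$, and Lemma~\ref{le:crit} applies with $H=A$.

For the second assertion, we may assume that $\rank A\le2$ and $B=\diag(b_j)$ with distinct $b_j$. If $\rank A=1$, then $\rank[A,B]\le2$. Otherwise $A=\pm k\otimes k\pm l\otimes l$ with $k,l$ independent. No coordinate vector lies in $\ker A$, so after a circular or hyperbolic rotation of the pair $(k,l)$, all coordinates $k_j,l_j$ are nonzero. For $y\in\R^n$, let $H(y)$ be the symmetric matrix with off-diagonal entries
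\[
k_ik_j\frac{y_i-y_j}{b_i-b_j}
\]
and with diagonal chosen so that $H(y)l=0$. Put $H_0=\diag(k_j/l_j)$ and $H=H_0+\varepsilon H(y)$. Then $Hl=k$ and $[B,H]_{ij}=\varepsilon k_ik_j(y_i-y_j)$, so \eqref{eq:crit} holds.

It remains to make $k$ cyclic. Each eigenspace of $H_0$ is spanned by the coordinate vectors from some index set $J$, and there is an index $j\notin J$. If $y$ is the $j$th coordinate vector, the compression of $H(y)$ to this eigenspace is diagonal, with the distinct entries $(k_i/l_i)k_jl_j/(b_i-b_j)$, $i\in J$. So the projection of $k$ is cyclic for it. Cyclicity is the nonvanishing of a polynomial in $y$, so some $y$ has this property for all $J$ at once. As $\varepsilon\to0$, any limit of unit eigenvectors of $H$ is an eigenvector of one of these compressions, and thus is not orthogonal to $k$. Hence $k$ is cyclic for $H$ when $\varepsilon\neq0$ is small.
\end{proof}

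Lemma~\ref{le:low} covers $n\le3$. From now on we assume that
\begin{equation}\label{eq:standing}
n\in\{4,5\},\qquad\rank[A,B]=4,\qquad\rank N\ge3\ \text{ for }0\ne N\in\N .
\end{equation}

\begin{Definition}
A \emph{solution} is a pair $(K,X)$, where $K$ is a hyperplane in $\R^n$ and $X:K\to\R^n$ is a linear map, not a multiple of the inclusion, such that
\begin{equation}\label{eq:sol}
\ip{NXv}{w}=\ip{Nv}{Xw}\qquad(N\in\N,\ v,w\in K).
\end{equation}
We identify $X$ with $\alpha X+\beta$ for real $\alpha\ne0$ and $\beta$. An \emph{eigenvector} of the solution is a nonzero $v\in K$ with $Xv\in\R v$.
\end{Definition}

Taking $N=I$ shows that $X$ extends to a real symmetric matrix $H$, and \eqref{eq:sol} is then \eqref{eq:crit} with $k^\perp=K$. So $T$ is UETTO as soon as some solution has no eigenvector. For fixed $K$, the system \eqref{eq:sol} has $9$ equations in $12$ unknowns if $n=4$, and $18$ equations in $20$ unknowns if $n=5$. Letting $K$ vary, we see in both cases that
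\begin{equation}\label{eq:four}
\text{the solutions form a family of dimension at least four.}
\end{equation}
We must show that those with an eigenvector do not fill this family.

Let $\E$ be the set of eigenvectors of the matrices $A_\theta$, taken up to scalars. Equivalently, $e\in\E$ when $\dim\N e=2$. By (I3) and \eqref{eq:standing}, $\dim\E\le1$. For $e\in\E$, put $L_e=(\N e)^\perp$, and let $\Y_e$ be the space of linear maps $Y:L_e\to e^\perp$ such that
\begin{equation}\label{eq:small}
\ip{NYv}{w}=\ip{Nv}{Yw}\qquad(N\in\N,\ v,w\in L_e).
\end{equation}
This system has $3$ equations in $6$ unknowns if $n=4$, and $9$ equations in $12$ unknowns if $n=5$. Thus $\dim\Y_e=3+\rho(e)$, where $\rho(e)$ is the number of independent linear relations among the equations.

For $n=5$, call a two-dimensional subspace $E$ an \emph{exceptional plane} if all its nonzero vectors lie in $\E$ and $E=(\N W)^\perp$, where $W$ is the kernel of a member of rank three. There are finitely many such planes by (I3). For $n=4$ no plane is called exceptional.

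\begin{Lemma}\label{le:rho}
We have $\rho\le1$ on $\E$. Outside the exceptional planes, $\rho$ vanishes at all but finitely many points.
\end{Lemma}

\begin{proof}
Identify $u\wedge v$ with $u\otimes v-v\otimes u$. Since $\N L_e\subset e^\perp$, a relation is a tensor $\sum N_j\otimes\omega_j\in\N\otimes\Lambda^2L_e$ for which the matrix $\sum N_j\omega_j$ is zero. If $n=4$, a nonzero relation yields a nonzero member vanishing on the plane $L_e$, contrary to \eqref{eq:standing}. Let $n=5$, so that $\dim L_e=3$, and sort the nonzero relations by tensor rank.

A relation of rank one says that a nonzero member vanishes on a plane $W\subset L_e$. That member has rank three and kernel $W$, and $e\in(\N W)^\perp$.

A relation of rank two can be written $N(u_1\wedge u_0)+N'(u_2\wedge u_0)=0$, with $N,N'$ independent and $u_0,u_1,u_2$ a basis of $L_e$. It gives $Nu_0=N'u_0=0$, contrary to (I2).

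A relation of rank three is a multiple of
\[
u_1\wedge u_2+A(u_2\wedge u_0)+B(u_0\wedge u_1)=0
\]
for some basis $u_0,u_1,u_2$ of $L_e$. It gives $u_1=Au_0$, $u_2=Bu_0$, and $[A,B]u_0=0$. Since $\ker[A,B]$ is a line, this determines $L_e$, and it determines the relation up to a scalar. It can occur for at most one $e$, because two points of $\E$ with the same $L_e$ would span a plane violating (I1).

Suppose that some $e$ has a two-dimensional space of relations. Having rank three is an open condition, so by uniqueness this space contains no relation of rank three. Its nonzero elements then all have rank one, so they share the factor $N$ or the factor $\omega$. In the first case $N$ vanishes on $L_e$, contrary to \eqref{eq:standing}. The second case contradicts (I2). Thus $\rho\le1$.

Finally, there are finitely many spaces $(\N W)^\perp$, each of dimension at most two by (I1). Since $\E$ is algebraic, each of them is either exceptional or contains only finitely many points of $\E$.
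\end{proof}

\begin{Lemma}\label{le:three}
The solutions which have an eigenvector, but have no eigenvector in an exceptional plane, form a family of dimension at most three.
\end{Lemma}

\begin{proof}
Normalize such a solution so that $E=\ker X\neq0$, and put $E'=\ran X$. Then $\dim E+\dim E'=n-1$, and $\N E\perp E'$ by \eqref{eq:sol}. There are three cases.

\emph{Case 1: $\dim E'=1$.} Here $E'=\R e$ with $e\in\E$, and $E=L_e$. The solution is determined by $e$ and by the hyperplane $K\supset L_e$. This gives dimension at most two.

\emph{Case 2: $\dim E=1$.} Here $E=\R e$, where $e\in\E$ lies outside the exceptional planes, and $E'=L_e$. The inverse of $X:K\ominus E\to L_e$ belongs to $\Y_e$, and together with $e$ it determines the solution. So each $e$ accounts for a family of dimension at most $2+\rho(e)$. By Lemma~\ref{le:rho}, the total dimension is at most three.

\emph{Case 3: $n=5$ and $\dim E=\dim E'=2$.} We first show that the possible pairs $(E,E')$ form a family of dimension at most one. For $e\in E$, the vectors $e,Ae,Be$ lie in the three-dimensional space $E'^\perp$. Their determinant is a real binary cubic form in $e$, so $E$ contains some $e\in\E$. This vector is an eigenvector of the solution, and hence lies outside the exceptional planes. By Lemma~\ref{le:rho}, it suffices to show that the pairs with a given $e\in E$ form a family of dimension at most $\rho(e)$.

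A rank-one map $Y:L_e\to e^\perp$ satisfies \eqref{eq:small} exactly when $\N\ran Y\perp\ker Y$. So each pair is encoded by a rank-one element of $\Y_e$, with range $E\ominus\R e$ and kernel $E'$. Let $\mathcal R$ be the rank-one locus in the complexified projective space of $\Y_e$, which has dimension $2+\rho(e)$. We claim that $\mathcal R$ has codimension at least two.

The locus $\mathcal R$ is cut out by quadrics and omits the inclusion map, which has rank three. An irreducible hypersurface in $\mathcal R$ would therefore have degree one or two. In degree two, the inclusion would lie on a secant line and so have rank at most two, which is false. In degree one, $\mathcal R$ would contain a line, whose elements share a range or a kernel. A common range $\C y$ gives $\N\spn\{e,y\}\perp L_e$. A common kernel $E''$ gives $\N\spn\{e,y_1,y_2\}\perp E''$ with $e,y_1,y_2$ independent. Both contradict (I1), and the claim follows.

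Now fix $(E,E')$. The solution is determined by the inverse of $X:K\ominus E\to E'$. This is a map $E'\to E^\perp$ satisfying the analogue of \eqref{eq:small}, a system of $3$ equations in $6$ unknowns. A relation among these equations is a member vanishing on $E'$. If there is no nonzero relation, the pair accounts for a family of dimension at most two. Otherwise the relation is unique up to a scalar by (I2), and the dimension is at most three. By (I3), the latter happens for only finitely many $E'$, each of which determines $E=(\N E')^\perp$. Again the total dimension is at most three.
\end{proof}

When exceptional planes are present, we need a region in which they do not interfere.

\begin{Lemma}\label{le:top}
Let $n=5$. There is a $\theta$ for which $A_\theta$ has simple spectrum and the eigenvector $e$ for its largest eigenvalue $\lambda$ satisfies $\rho(e)=0$ and $L_e\cap E=0$ for every exceptional plane $E$.
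\end{Lemma}

\begin{proof}
Let $E=(\N W)^\perp$ be exceptional, with $W=\ker N$. Write $\R^5=E\oplus\R g\oplus W$ orthogonally, so that $\N E=E\oplus\R g$. Let $a,b$ be the projections of $Ag,Bg$ onto $E$. They are not both zero. If $v\in E$ is an eigenvector of $A_\theta$, then $\ip{A_\theta v}{g}=0$, that is,
\begin{equation}\label{eq:angle}
\ip va\cos\theta+\ip vb\sin\theta=0.
\end{equation}

Suppose that $a,b$ are dependent. By \eqref{eq:angle}, all vectors of $E$ off one line are eigenvectors of the same $A_\theta$. So $E$ is the kernel of a member $N'$. If $I,N,N'$ are independent, then $\ran N'=\R g\oplus W$ gives $\rank NN'\le1$, and so $\rank[A,B]=\rank[N,N']\le2$. If they are dependent, then $E$ and $W$ are eigenspaces of $A_\theta$. The commutator of $A_\theta$ with any member then has zero compression to $E\oplus W$, and again $\rank[A,B]\le2$. Both conclusions contradict \eqref{eq:standing}.

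Hence $a,b$ are independent, and $\N v=\spn\{v,g\}$ will follow for $0\ne v\in E$ once we show that the compressions of $A,B$ to $E$ are scalar. By \eqref{eq:angle}, each $v\in E$ is an eigenvector of $\ip vbA-\ip vaB$. Let $J$ be rotation through a right angle in $E$. The quadratic forms $q_A(v)=\ip{Av}{Jv}$ and $q_B(v)=\ip{Bv}{Jv}$ on $E$ have trace zero and satisfy $\ip vbq_A(v)=\ip vaq_B(v)$. Therefore
\[
q_A(v)=\ip va\ip vc,\qquad q_B(v)=\ip vb\ip vc
\]
for some $c\in E$. Taking traces gives $c\perp a,b$. So $c=0$, and the compressions are scalar.

Choose $\theta$ so that $A_\theta$ has simple spectrum and its top eigenvector $e$ avoids the finitely many points in Lemma~\ref{le:rho}. This is possible by (I2) and (I3). The compression of $A_\theta$ to an exceptional plane $E$ is a scalar $\alpha$, and $\alpha<\lambda$ because $\lambda$ is simple. Thus $e\notin E$, and so $\rho(e)=0$.

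If $0\ne v\in L_e\cap E$, then $e\perp\N v$, so $e\in E\oplus W$. Projecting $A_\theta e=\lambda e$ onto $E$ gives $\alpha P_Ee=\lambda P_Ee$. Hence $e\in W$. This contradicts (I2), since $N$ and $A_\theta-\lambda$ have different ranks and are therefore independent.
\end{proof}

\begin{Lemma}\label{le:smooth}
The solutions with no eigenvector in an exceptional plane form a family of dimension at least four.
\end{Lemma}

\begin{proof}
By \eqref{eq:four}, we may assume that $n=5$. Take a unit vector $e$ as in Lemma~\ref{le:top}, and complete it to an orthonormal basis $e,f$ of $\N e$. For $N\in\N$ write $Ne=\beta_Ne+\alpha_Nf$. Put
\[
K=e^\perp=L_e\oplus\R f,\qquad Xv=\ip vfe .
\]
This is a solution, and its eigenvectors lie in $L_e$. By compactness, no nearby solution has an eigenvector in an exceptional plane.

Nearby pairs consist of a hyperplane $\{v+\ip v\kappa e:v\in K\}$ and a map $v+\ip v\kappa e\mapsto Xv+X'v$, where $\kappa\in K$ and $X':K\to\R^5$ are small. In these $24$ variables, the linearization of the $18$ equations \eqref{eq:sol} assigns to each $N$ the antisymmetric part of the form
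\[
\ip{NX'v}{w}+\beta_N\ip vf\ip w\kappa\qquad(v,w\in K).
\]
We show that this linearization is surjective. For $v\in L_e$, write $X'v=Yv+\ip v{\eta}e$, with $Y:L_e\to e^\perp$ and $\eta\in L_e$. Put $y=X'f$.

The nine components with $v,w\in L_e$ depend only on $Y$. They are the equations \eqref{eq:small}, and they are independent because $\rho(e)=0$. With $Y$ fixed, the other nine components, those with $v\in L_e$ and $w=f$, are
\[
\ip{\alpha_N\eta-\beta_N\kappa-Ny}{v}+\ip{NYv}{f}.
\]
Take the basis of $\N$ consisting of $A_\theta-\lambda$, $I$, and a member with $\alpha_N\ne0$. For the first, $\alpha_N=\beta_N=0$ and $\ran N=e^\perp\supset L_e$, so $y$ can be chosen to produce any prescribed values. Then $\kappa$ does the same for $I$, and $\eta$ does so for the third member.

By the implicit function theorem, the nearby pairs satisfying \eqref{eq:sol} form a manifold of dimension six. The identification of $X$ with $\alpha X+\beta$ leaves dimension four.
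\end{proof}

\begin{Theorem}\label{th:dim}
Let $1\le n\le\infty$. Every complex symmetric operator on an $n$-dimensional Hilbert space is unitarily equivalent to a direct sum of TTOs if and only if $n\le5$. For $n\ge6$ there is a counterexample which is nilpotent of order three.
\end{Theorem}

\begin{proof}
For $n\ge6$, use $T\oplus0$, with $T$ given by Theorem~\ref{th:degree}(a) for $p(z)=z^3$.

Let $n\le5$ and write $T=A+iB$ with $A,B$ real symmetric. Passing to direct summands, we may assume that $n\ge2$ and that $A,B$ have no common nontrivial invariant subspace in $\R^n$.

Suppose that $T$ is reducible on $\C^n$, and let $F$ be a minimal nonzero reducing subspace. The subspaces $F\cap\overline F$ and $F+\overline F$ are complexifications of real invariant subspaces, so they equal $0$ and $\C^n$. Thus $\dim F=\dim F^\perp\le2$, and both summands are UETTO by Theorem~\ref{th:quad}(b).

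Suppose that $T$ is irreducible. Either Lemma~\ref{le:low} applies or \eqref{eq:standing} holds. In the latter case, Lemmas~\ref{le:three} and \ref{le:smooth} provide a solution with no eigenvector, and $T$ is UETTO by Lemma~\ref{le:crit}.
\end{proof}

\section{Open questions}

The proof of Theorem~\ref{th:summand} uses boundary values of a finite matrix, and it does not extend directly to infinite-dimensional summands.

\begin{Question}
Is the restriction of a TTO to an arbitrary nonzero reducing subspace UETTO? Is it at least complex symmetric?
\end{Question}

Our $6\times6$ counterexamples are reducible, whereas O'Loughlin \cite{OL} obtains irreducible ones of every size $n\ge10$.

\begin{Question}
What is the smallest size of an irreducible complex symmetric matrix which is not UETTO? By Theorem~\ref{th:dim}, it is at least six.
\end{Question}

\begin{thebibliography}{99}

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

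\bibitem{CGRW} J.~A. Cima, S.~R. Garcia, W.~T. Ross, and W.~R. Wogen, \emph{Truncated Toeplitz operators: spatial isomorphism, unitary equivalence, and similarity}, Indiana Univ. Math. J. \textbf{59} (2010), 595--620.

\bibitem{CRW} J.~A. Cima, W.~T. Ross, and W.~R. Wogen, \emph{Truncated Toeplitz operators on finite dimensional spaces}, Oper. Matrices \textbf{2} (2008), 357--369.

\bibitem{GLT} S.~R. Garcia, B.~Lutz, and D.~Timotin, \emph{Two remarks about nilpotent operators of order two}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1749--1756; arXiv:1206.5523.

\bibitem{GPR} S.~R. Garcia, D.~E. Poore, and W.~T. Ross, \emph{Unitary equivalence to a truncated Toeplitz operator: analytic symbols}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1281--1295.

\bibitem{GR} S.~R. Garcia and W.~T. Ross, \emph{Recent progress on truncated Toeplitz operators}, Blaschke products and their applications, Fields Inst. Commun., vol.~65, Springer, 2013, pp.~275--319.

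\bibitem{GT} S.~R. Garcia and J.~E. Tener, \emph{Unitary equivalence of a matrix to its transpose}, J. Operator Theory \textbf{68} (2012), 179--203.

\bibitem{MPT} A.~V. Megretskii, V.~V. Peller, and S.~R. Treil, \emph{The inverse spectral problem for self-adjoint Hankel operators}, Acta Math. \textbf{174} (1995), 241--309.

\bibitem{OL} R.~O'Loughlin, \emph{Semialgebraic dimension and truncated Toeplitz models for complex symmetric matrices}, arXiv:2607.14019 (2026).

\bibitem{Sar67} D.~Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. \textbf{127} (1967), 179--203.

\bibitem{Sar07} D.~Sarason, \emph{Algebraic properties of truncated Toeplitz operators}, Oper. Matrices \textbf{1} (2007), 491--526.

\bibitem{Sed} N.~A. Sedlock, \emph{Algebras of truncated Toeplitz operators}, Oper. Matrices \textbf{5} (2011), 309--326.

\bibitem{Sha} H.~Shapiro, \emph{A conjecture of Kippenhahn about the characteristic polynomial of a pencil generated by two Hermitian matrices. II}, Linear Algebra Appl. \textbf{45} (1982), 97--108.

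\bibitem{STZ} E.~Strouse, D.~Timotin, and M.~Zarrabi, \emph{Unitary equivalence to truncated Toeplitz operators}, Indiana Univ. Math. J. \textbf{61} (2012), 525--538.

\bibitem{SNF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici, and L.~K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer, New York, 2010.

\end{thebibliography}

\end{document}
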